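\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Sharp Bounds for Solvable Automorphism Groups of Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\An}{{\mathbb A}^n}
\newcommand{\PP}{\mathbb P}
\newcommand{\OOO}{\mathcal O}
\newcommand{\RRR}{\mathcal R}
\newcommand{\EEE}{\mathcal E}
\newcommand{\DDD}{\mathcal D}
\newcommand{\HHH}{\mathcal H}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ps}{\par\smallskip}
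\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Jonq}{Jonq}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\trdeg}{trdeg}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $G$ be a solvable group of automorphisms of an arbitrary variety $X$, generated by an irreducible family $V$ through the identity. We prove that $G$ is an algebraic group, and we bound its size. If $X$ is irreducible of dimension $n$ and $V$ has degree $d$, then the largest degree in $G$ is attained by a product of $n-1$ elements of $V$, and $\dim G=O(d^{n(n-1)/2})$.

For the affine space, all degrees in $G$ are at most $d^{n-1}$, and $\dim G$ is at most the dimension of an explicit group of Jonqui\`eres automorphisms, with equality only for the affine conjugates of that group. The results hold in every characteristic. The bound $d^{n-1}$ is always optimal, and the dimension bound for the affine space is optimal in characteristic zero or larger than $d$.
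\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of any characteristic. Varieties are reduced and separated, and may be reducible.

\subsection{Families and the groups they generate}
Let $X$ and $A$ be varieties. A map $\rho\colon A\to\Aut(X)$ is called a \emph{morphism} when $\rho(a)(x)$ depends regularly on $(a,x)\in A\times X$. The images of such maps are the \emph{constructible} subsets of $\Aut(X)$.

\begin{defn}
A \emph{pointed family} is a subset $V=\rho(A)$ of $\Aut(X)$, where $\rho$ is a morphism, $A$ is irreducible, and $\id_X\in V$. A property holds for a \emph{general} element of $V$ if it holds for $\rho(a)$ with $a$ in a dense open subset of $A$.
\end{defn}

The groups $\langle V\rangle$ generated by pointed families are the \emph{algebraically generated} groups of \cite{CKRS}. By Ramanujam's theorem \cite{Ra}, in the form given in \cite[Corollary~1.3]{CKRS2}, a constructible subgroup $G\subset\Aut(X)$ is an algebraic group acting regularly on $X$, and every morphism to $\Aut(X)$ with values in $G$ is a morphism to this algebraic group. We then call $G$ an \emph{algebraic subgroup}.

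Cantat, Regeta and Xie \cite[Theorem~B]{CRX} showed that $\langle V\rangle$ is algebraic when it is commutative and $X$ is affine. Cantat, Kraft, Regeta and van Santen \cite[Theorem~A]{CKRS} obtained the same conclusion when $\langle V\rangle$ is solvable and $X$ is quasi-affine. Their work has since been applied to solvable Lie algebras of vector fields \cite{PZ} and to Borel subgroups \cite{CDR}. These theorems leave two questions open: whether any assumption on $X$ is needed, and how large $\langle V\rangle$ can be in terms of $V$.

\subsection{Arbitrary varieties}
Suppose $X$ is irreducible of dimension $n\geq1$. Fix a normal projective variety $M$ birational to $X$ and a very ample divisor $H$ on $M$. The \emph{degree} of $g\in\Aut(X)$ is
\[
\deg_H(g)=(g^*H\cdot H^{n-1})/(H^n),
\]
computed on any projective model that resolves the birational map $g$ of $M$. For $X=\An$, $M=\PP^n$ and $H$ a hyperplane, this is the usual degree $\deg(g)$. For a subset $S$ of $\Aut(X)$, we write $\deg_H(S)$ for the supremum of $\deg_H$ on $S$.

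\begin{mthm}\label{thmA}
Let $X$ be any variety, and let $V\subset\Aut(X)$ be a pointed family such that $G=\langle V\rangle$ is solvable.
\begin{enumerate}[\rm (1)]
\item $G$ is an algebraic subgroup of $\Aut(X)$.
\end{enumerate}
Suppose moreover that $X$ is irreducible of dimension $n\geq 1$. Then $d=\deg_H(V)$ is finite, and
\begin{enumerate}[\rm (1)]
\setcounter{enumi}{1}
\item $\deg_H(G)=\deg_H(V^{n-1})\leq (nd)^{n-1}$;
\item $\dim G\leq n+h^0(M,H)\,\bigl(n+(H^n)\,(nd)^{n(n-1)/2}\bigr)$.
\end{enumerate}
\end{mthm}

In the terminology of \cite{CKRS}, Assertion~(1) says that connected solvable subgroups of $\Aut(X)$ are tempered for every $X$. By Theorem~D of that paper, they are therefore countable increasing unions of connected algebraic subgroups. This applies in particular to Borel subgroups.

Assertions~(2) and~(3) will be proven for every pointed family that generates an algebraic group, solvable or not. By Example~\ref{exa:sharp}, the word length $n-1$ and both exponents of $d$ cannot be lowered in general. We make no such claim for the constants.

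\subsection{The affine space}
On $\An$ the constants can be determined too. Fix an integer $d\geq2$ and give the variable $x_i$ the weight $\wt(x_i)=d^{i-1}$. Let $\Jonq_{n,d}$ be the set of automorphisms
\[
(a_1x_1+p_1,\ a_2x_2+p_2(x_1),\ \ldots,\ a_nx_n+p_n(x_1,\ldots,x_{n-1})),\qquad a_i\in\kk^\times,
\]
in which every monomial of $p_i$ has weight at most $d^{i-1}$. It is a connected solvable algebraic group; see \cite[Proposition~15.2.5]{FK} and \cite[\S\,7.5]{CKRS}. Let $N_j(t)$ be the number of monomials in $x_1,\ldots,x_j$ of weight at most $t$. Then
\begin{equation}\label{eq:dimJ}
\dim\Jonq_{n,d}=\sum_{i=1}^nN_i(d^{i-1}).
\end{equation}
This equals $d+4$ for $n=2$ and $\frac12(d^3+d^2)+2d+6$ for $n=3$. For fixed $n\geq 2$ it is asymptotic to $d^{n(n-1)/2}/(n-1)!$ as $d\to\infty$.

\begin{mthm}\label{thmB}
Let $d\geq2$. Let $G$ be a solvable subgroup of $\Aut(\An)$ generated by a possibly infinite collection of pointed families, all of degree at most $d$. Then $G$ is an algebraic subgroup, and
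\begin{enumerate}[\rm (1)]
\item $\deg(g)\leq d^{n-1}$ for all $g\in G$;
\item $\dim G\leq\dim\Jonq_{n,d}$;
\item equality holds in {\rm(2)} if and only if $G$ is conjugate to $\Jonq_{n,d}$ by an affine transformation.
\end{enumerate}
\end{mthm}

For triangular generators, the bound $d^{n-1}$ is known (see \cite{FK,AS}), and the whole statement follows from the inclusion $G\subset\Jonq_{n,d}$. The general case does not reduce to this one: for $n\geq3$ there are connected solvable groups that are not triangularizable \cite[\S\,7.1]{CKRS}, and conjugation does not preserve degrees.

\begin{exa}\label{exa:sharp}
Let $V\subset\Jonq_{n,d}$ be the pointed family of all triangular automorphisms of degree at most $d$. It contains $(x_1,x_2+x_1^d,\ldots,x_n+x_{n-1}^d)$, whose inverse has degree $d^{n-1}$. So Theorem~\ref{thmB}\,(1) is optimal.

\emph{If $\Char\kk=0$ or $\Char\kk>d$, then $\langle V\rangle=\Jonq_{n,d}$, so Theorem~\ref{thmB}\,(2) is optimal.} The case $n=1$ is clear, and by induction $\langle V\rangle$ contains $\Jonq_{n-1,d}$. The polynomials $p$ such that $(x_1,\ldots,x_{n-1},x_n+p)\in\langle V\rangle$, with $p\in\kk[x_1,\ldots,x_{n-1}]$, form a vector space which is stable under $\Jonq_{n-1,d}$ and contains $x_{n-1}^d$. Hence it contains $q^d$ for every $q$ of weight at most $d^{n-2}$. By polarization, it contains every product of $d$ monomials of weight at most $d^{n-2}$. Any monomial in $x_1,\ldots,x_{n-1}$ of weight at most $d^{n-1}$ is such a product: list its factors by decreasing weight, and cut the list whenever the accumulated weight is a multiple of $d^{n-2}$.

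When $0<\Char\kk\leq d$, Theorem~\ref{thmB} remains valid, but we have not determined the largest dimension that occurs.
\end{exa}

\subsection{Organization of the paper}
Theorem~\ref{thmA}\,(1) is proven in \S\,\ref{sec:alg}. From \cite{CKRS} we borrow the double induction, the passage to a geometric generic fiber, and the use of the Lie--Kolchin theorem. A Schreier-type lemma for families replaces the arguments that require $X$ to be quasi-affine. The rest of Theorem~\ref{thmA} is proven in \S\,\ref{sec:deg}, by moving subvarieties off a base locus on an equivariant projective model. One may view the stabilization after $n-1$ steps as a nonlinear analogue of the saturation of lattices in \cite{GL}.

Theorem~\ref{thmB} occupies \S\,\ref{sec:val} and \S\,\ref{sec:dim}. We estimate, along Rees valuations, the degrees of the stabilizers of a general affine flag. We then count initial monomials, as in the theory of Newton--Okounkov bodies \cite{LM,KK}. The Appendix contains the combinatorial inequality that makes the count exact.

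\subsection*{Notation}
For a subset $V$ of a group, $V^m$ is the set of products of $m$ elements of $V$, and $V^0=\{\id\}$. For vector spaces $U,U'$ of functions, $UU'$ and $U^m$ denote the linear spans of the corresponding products. The largest connected affine subgroup of an algebraic group $J$ is denoted by $J_\aff$.

\section{Solvable groups acting on arbitrary varieties}\label{sec:alg}
\begin{center}\begin{minipage}{12cm}
\textit{After two lemmas on algebraically generated groups, we prove the first assertion of Theorem~\ref{thmA}.}
\end{minipage}\end{center}

\subsection{Basic facts}
A subgroup of $\Aut(X)$ is \emph{connected} if it is a union of pointed families. We use the following facts from \cite[\S\,2]{CKRS}.

\begin{enumerate}[\rm (F1)]
\item Products and inverses of morphisms to $\Aut(X)$ are morphisms, and the locus where two morphisms agree is closed. The intersection of two algebraic subgroups is closed in each of them.
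\item An irreducible constructible subset $V$ of an algebraic group, containing the neutral element, generates a closed connected subgroup, equal to $(VV^{-1})^m$ for large $m$.
\item Let $G\subset\Aut(X)$ be connected and $X$ irreducible. If $\kk(X)^G=\kk$, then $G$ has a dense open orbit (Popov \cite{Po}). If $G$ is transitive and $\HHH\subset G$ is connected and normal, there is a geometric quotient $X\to Y$ for $\HHH$, and morphisms with values in $G$ descend to morphisms to $\Aut(Y)$.
\item A connected, commutative and transitive subgroup of $\Aut(X)$ is algebraic.
\end{enumerate}

By (F2), a pointed family $V$ generates an algebraic subgroup if and only if the sequence $(VV^{-1})^m$ is stationary. So the question can be decided after restriction to a stable dense open subset.

\subsection{Two lemmas}

\begin{lem}\label{lem:schreier}
Let $V=\rho(A)$ be a pointed family and $G=\langle V\rangle$. Let $\pi\colon G\to Q$ be a homomorphism to an algebraic group such that $\pi\circ\rho$ is a morphism. If every pointed family in $\ker\pi$ generates an algebraic subgroup, then $G$ is algebraic.
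\end{lem}

\begin{proof}
Replace $Q$ by $\pi(G)$ and $V$ by $(VV^{-1})^m$ for large $m$. By (F2) we may then assume $V=V^{-1}$ and $\pi(V)=Q$. Let $\rho_k\colon A^k\to G$ be the product map, and set $\pi_k=\pi\circ\rho_k$. The union $N$ of all pointed families in $\ker\pi$ is a normal subgroup of $G$. If $Z$ is irreducible, $z\in Z$, and $\nu\colon Z\to\ker\pi$ is a morphism, then $\nu(z)^{-1}\nu(Z)$ is a pointed family. Thus
\begin{equation}\label{eq:const}
\text{$\nu$ is constant modulo $N$.}
\end{equation}

(a) We show that $G=V^2N$. Call $a,b\in A^k$ equivalent if $\rho_k(a)N=\rho_k(b)N$. By \eqref{eq:const}, this relation is a union of irreducible components of $A^k\times_QA^k$. So the saturation $\widehat C$ of a closed subset $C\subset A^k$ is constructible. If $\pi_k(C)=Q$, then by \eqref{eq:const} again, $\widehat C$ contains an irreducible component of every fiber of $\pi_k$. These components have dimension at least $\dim A^k-\dim Q$, so $\widehat C$ is dense in $A^k$.

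Given $g\in G$, write $g=\rho_{k-1}(a)$ and $\id=\rho_{k-1}(a_0)$ for some $k$. The saturations of $\{a\}\times A$ and $\{a_0\}\times A$ are dense and constructible, so they meet. Hence $gV$ meets $VN$, and $g\in V^2N$.
\ps
(b) By \eqref{eq:const}, $\rho_5^{-1}(N)$ is a union of irreducible components $Z$ of a fiber of $\pi_5$. For $z\in Z$, both $\rho_5(z)$ and $\rho_5(z)^{-1}\rho_5(Z)$ lie in pointed families contained in $N$. Multiplying finitely many of these, we get a pointed family $T\subset N$ containing $V^5\cap N$. By (a), $V^3\subset V^2(V^5\cap N)\subset V^2T$, so that $V^{k+2}\subset V^2T^k$ for all $k$. Therefore $G=V^2\langle T\rangle$ is constructible.
\end{proof}

The second lemma is a variant of the argument in \cite[\S\,3.4]{CKRS}.

\begin{lem}\label{lem:linear}
Let $\KK/\kk$ be an algebraically closed extension, $J$ a connected solvable affine $\KK$-group, and $C$ an irreducible $\kk$-variety. Let $\mu\colon C_\KK\to J$ be a morphism such that $T=\mu(C(\kk))$ contains the neutral element. Then $(TT^{-1})^m$ is stationary.
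\end{lem}

\begin{proof}
Replacing $\mu$ by $(c,c')\mapsto\mu(c)\mu(c')^{-1}$, we may assume $T=T^{-1}$. By the Lie--Kolchin theorem, we may take $J$ to consist of upper triangular $r\times r$ matrices. The entries of $\mu$ lie in $\OOO(C)\otimes_\kk\KK$. So the entries of all elements of $T$ lie in a finite dimensional $\kk$-subspace $E\subset\KK$ containing $1$.

A diagonal entry of $\mu$ is a unit on $C\times S$, for some irreducible affine $\kk$-variety $S$ with $\OOO(S)\subset\KK$. By Rosenlicht's theorem \cite[Theorem~2]{Ro}, it is the product of a unit on $C$ and a unit on $S$. The second factor is constant, since the entry equals $1$ at some point of $C(\kk)$. Thus the elements of $T$ have diagonal entries in $\kk$.

It follows that any product of elements of $T$ has its entries in $E^{r-1}$. So $T$ generates a finite dimensional $\kk$-algebra. We conclude by applying (F2) to the group of units of this algebra.
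\end{proof}

\subsection{Proof of Theorem~\ref{thmA}\,(1)}
We use lexicographic induction on $(n,\ell)$, where $n=\dim X$ and $\ell$ is the derived length of $G$, for all algebraically closed fields at once. If $n=0$ or $\ell=0$, then $G$ is trivial. The group $G$ preserves each irreducible component of $X$ and embeds in the product of its restrictions to them. By (F2) we may therefore assume that $X$ is irreducible. Write $V=\rho(A)$ and $\id=\rho(a_0)$. Every irreducible variety is the image of a smooth irreducible one \cite{dJ}, so we may assume that $A$ is smooth.
\ps
(a) \emph{Suppose that $G$ fixes a non-constant rational function $f$.} We restrict to the open set where $f$ is regular. Let $\KK$ be an algebraic closure of $\kk(f)$, and let $F$ be the geometric generic fiber of $f$ with its reduced structure. This is a $\KK$-variety of dimension $n-1$, on which $G$ acts faithfully. Each morphism $\mu\colon C\to G$ gives a morphism $\mu_\KK\colon C_\KK\to\Aut(F)$.

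The group $J$ generated by the image of $\rho_\KK$ is solvable. Indeed, the relations expressing that its derived length is at most $\ell$ are closed conditions on the powers of $A_\KK$, and they hold on the dense sets of $\kk$-points. By induction, $J$ is a connected algebraic $\KK$-group, and $J/J_\aff$ is an abelian variety.

Let $\alpha\colon A\to\Alb(A)$ be the Albanese morphism with $\alpha(a_0)=0$. It remains universal for pointed maps to abelian varieties after extension of scalars to $\KK$ \cite[II, \S\,3]{La}. So the map $A_\KK\to J/J_\aff$ equals $\beta\circ\alpha_\KK$ for a homomorphism $\beta$. The $\kk$-points of $\Alb(A)$ killed by $\beta$ form a closed subgroup; let $Q$ be the quotient. Then $Q(\kk)$ embeds in $J/J_\aff$ and contains the image of $G$. We obtain a homomorphism $\pi\colon G\to Q$ with kernel $G\cap J_\aff$, such that $\pi\circ\rho$ is a morphism.

Let $T=\mu(C)$ be a pointed family in $\ker\pi$. As above, the image of $\mu_\KK$ generates an algebraic subgroup $J'\subset\Aut(F)$. Since $J'\cap J_\aff$ is closed in $J'$ and $C(\kk)$ is dense in $C_\KK$, the morphism $\mu_\KK$ takes its values in $J_\aff$. By Lemma~\ref{lem:linear}, $\langle T\rangle$ is algebraic. By Lemma~\ref{lem:schreier}, so is $G$.
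\ps
(b) By (a) and (F3), we may now assume that $G$ is transitive. Let $\HHH$ be the last non-trivial term of its derived series. It is connected, commutative and normal. The quotient $Y=X/\HHH$ has dimension less than $n$, so the image $Q$ of $G$ in $\Aut(Y)$ is algebraic. If $\dim Y>0$, then (a) applies to every pointed family in the kernel of $G\to Q$, and Lemma~\ref{lem:schreier} shows that $G$ is algebraic.
\ps
(c) If $Y$ is a point, then $\HHH$ is algebraic by (F4) and acts simply transitively. Fix $x\in X$, so that $G=\HHH\rtimes G_x$. The orbit map $\HHH\to X$ is a quotient by an infinitesimal group scheme, hence a universal homeomorphism. Therefore
\[
A'=\{(a,h)\in A\times\HHH\mid\rho(a)(x)=h(x)\}
\]
is irreducible. The image of $A'$ under $(a,h)\mapsto h^{-1}\rho(a)$ is a pointed family. It is the projection of $V$ to $G_x\simeq G/\HHH$, so it generates $G_x$. This group has derived length $\ell-1$ and is algebraic by induction. Hence $G=\HHH G_x$ is constructible.\qed

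\section{Degrees in an algebraic group}\label{sec:deg}
\begin{center}\begin{minipage}{12cm}
\textit{We prove Assertions (2) and (3) of Theorem~\ref{thmA}. Solvability plays no role in this section.}
\end{minipage}\end{center}

\subsection{Moving a subvariety}
The next lemma is a form of the classical argument for the stabilization of orbits (compare \cite{Po}).

\begin{lem}\label{lem:move}
Let $G$ be an algebraic group generated by pointed families $V_\alpha$, and acting on a variety $Y$. Let $B\subset Y$ be a closed subset containing no orbit. Let $Z\subset Y$ be closed and irreducible, and let $m\geq0$ satisfy $\dim Z+m>\dim B$. Then there are $\alpha_1,\ldots,\alpha_m$ such that $gZ\not\subset B$ for a general $g\in V_{\alpha_m}\cdots V_{\alpha_1}$.
\end{lem}

\begin{proof}
Set $Z_0=Z$ and $Z_k=\overline{V_{\alpha_k}Z_{k-1}}$. These sets are irreducible and increasing. Unless $Z_{k-1}$ is $G$-stable, we can choose $\alpha_k$ so that $Z_k\neq Z_{k-1}$. Then $Z_m$ is $G$-stable or has dimension larger than $\dim B$. In both cases $Z_m\not\subset B$. So the open condition $gZ\not\subset B$ holds for some element of the product.
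\end{proof}

\subsection{An equivariant model}
Let $X$ be irreducible of dimension $n\geq 1$, let $(M,H)$ be as in the introduction, and let $G\subset\Aut(X)$ be a connected algebraic subgroup. A \emph{$G$-model} is a normal projective $G$-variety which is equivariantly birational to $X$. Such models exist for every action of an algebraic group on an irreducible variety \cite{Br}.

\begin{lem}\label{lem:model}
There are a $G$-model $Y$ and a nef line bundle $L$ on $Y$ with the following property. The rational map $Y\dashrightarrow M$, followed by the embedding given by $|H|$, is defined by a linear subsystem of $|L|$ whose base locus $B$ has codimension at least $2$ and contains no $G$-orbit.
\end{lem}

\begin{proof}
Let $\overline G$ be a projective completion of $G$ which is equivariant for right translations \cite{Br}. For a $G$-model $Y$, let $I_Y\subset|H|\times Y$ be the strict transform of the universal hyperplane section of $M$. It is an irreducible hypersurface dominating $Y$. Let $\DDD_Y\subset\overline G\times|H|\times Y$ be the closure of
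\[
\DDD_Y'=\{(g,s,y)\in G\times|H|\times Y\mid(s,gy)\in I_Y\}.
\]
This is an irreducible hypersurface, stable under the action $h\cdot(g,s,y)=(gh^{-1},s,hy)$.

Start with any $G$-model $Y_0$. Over a dense $G$-stable open subset of $Y_0$, the family $\DDD_{Y_0}$ is flat, and it defines an equivariant map to the Hilbert scheme of $\overline G\times|H|$. Let $Y$ be the normalization of the closure of the graph of this map. It is a $G$-model, and $\DDD_Y$ is contained in the pull-back of the universal family. Hence $\DDD_Y$ contains no fiber $\overline G\times|H|\times\{y\}$. Equivalently, the closed set
\[
B=\{y\in Y\mid |H|\times\{y\}\subset I_Y\}
\]
contains no orbit. It has codimension at least $2$, because $|H|\times B$ is a proper closed subset of $I_Y$.

The Ramanujam--Samuel theorem \cite[\S\,21.14]{EGA} states that a Weil divisor on a scheme smooth over a normal variety is Cartier, provided it contains no irreducible component of a fiber. So $\DDD'_Y$ is Cartier. The automorphism $(g,s,y)\mapsto(g,s,gy)$ carries it to $G\times I_Y$, so $I_Y$ is Cartier too. Write $\OOO(I_Y)=\OOO(1)\boxtimes L$. The equation of $I_Y$ is then a linear map $H^0(M,H)\to H^0(Y,L)$ which defines the given rational map and has base locus $B$.

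Finally, every irreducible curve in $Y$ has a translate not contained in $B$, and translates are numerically equivalent. So $L$ is nef.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}\,(2) and (3)}
Assume that $G=\langle V\rangle$ is algebraic, and take $Y,L,B$ as in Lemma~\ref{lem:model}. Intersection numbers are computed after pull-back to a common model. For $0\leq j\leq n-1$, set $\theta_j=L^{n-1-j}\cdot H^j$.
\ps
(a) We claim that
\begin{equation}\label{eq:theta}
g^*H\cdot\theta_j\leq L\cdot\theta_j\ \text{ for all $g\in G$, with equality for general $g\in V^j$.}
\end{equation}
Fix a normal projective model $\Gamma$ dominating $M$ and $Y$, with projection $p\colon\Gamma\to Y$. On a model above $\Gamma$ that resolves $g$, we have $L\equiv g^*L\sim g^*H+F$, where $F$ is effective and lies over $g^{-1}B$. By the projection formula,
\[
(L-g^*H)\cdot\theta_j=\sum_Ea_E\,(E\cdot\theta_j),\qquad a_E\geq0,
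\]
where $E$ runs over the prime divisors of $\Gamma$ such that $g\,p(E)\subset B$. Each term is non-negative because $L$ and $H$ are nef.

Since $\dim B\leq n-2$, these $E$ belong to the finite set of $p$-exceptional divisors. If $\dim p(E)<n-1-j$, then $E\cdot\theta_j=0$. Otherwise, Lemma~\ref{lem:move} gives $g\,p(E)\not\subset B$ for general $g\in V^j$. This proves \eqref{eq:theta}. For $j=n-1$ we find that $\deg_H(G)$ is finite and equal to $\deg_H(V^{n-1})$.
\ps
(b) Siu's criterion says that $D-D'$ is big if $D,D'$ are nef and $D^n>n\,D^{n-1}\cdot D'$ (see \cite[Theorem~2.2.15]{Laz}, and \cite{Da} for its application to degrees in arbitrary characteristic). So the class $n\deg_H(g)H-g^*H$ is pseudo-effective. Pulling it back by $g'$ and intersecting with $H^{n-1}$ gives $\deg_H(gg')\leq n\deg_H(g)\deg_H(g')$. Hence $n\deg_H(V^j)\leq(nd)^j$ for $j\geq1$, which completes the proof of~(2).

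Intersecting the same class with $\theta_j$ and using \eqref{eq:theta}, we get
\[
L^{n-j}\cdot H^j\leq(nd)^j\,(L^{n-1-j}\cdot H^{j+1})
\]
for $1\leq j\leq n-1$. For $j=0$ this inequality is \eqref{eq:theta} with $g=\id$. Therefore $L^n\leq(nd)^{n(n-1)/2}(H^n)$.
\ps
(c) The system $|L|$ maps $Y$ birationally onto a non-degenerate variety of codimension $h^0(Y,L)-1-n$. Its degree exceeds this codimension, and is at most $L^n$ because $L$ is nef. So $h^0(Y,L)\leq L^n+n$.

The group $G_\aff$ fixes the isomorphism class of $L$, since the Picard variety of $Y$ is abelian. Pulling back the linear system of Lemma~\ref{lem:model} thus defines a morphism from $G_\aff$ to the projective space of $\Hom(H^0(M,H),H^0(Y,L))$. It is injective, because the image of $g$ determines the rational map $Y\xrightarrow{g}Y\dashrightarrow M$. Hence $\dim G_\aff\leq h^0(M,H)(L^n+n)$.

Finally, the stabilizer of a point in a faithful action on an irreducible variety is affine \cite[\S\,2.1]{BSU}, so $\dim G/G_\aff\leq n$. Together with (b), this proves~(3).\qed

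\section{Degree functions on the affine space}\label{sec:val}
\begin{center}\begin{minipage}{12cm}
\textit{We attach a general affine flag to a solvable algebraic subgroup of $\Aut(\An)$, and bound the poles of the automorphisms that stabilize part of this flag.}
\end{minipage}\end{center}

\subsection{Degree functions and their centers}
Let $R=\OOO(\An)$, and let $P\subset R$ be the space of polynomials of degree at most $1$. A \emph{degree function} is a map $v\colon R\to\mathbb Z\cup\{-\infty\}$ such that
\[
v(ff')=v(f)+v(f'),\qquad v(f+f')\leq\max(v(f),v(f')),
\]
$v(0)=-\infty$, $v(\kk^\times)=0$, and $v(P)>0$. Here $v(U)$ denotes the maximum of $v$ on a finite dimensional subspace $U$. We write $\overline U$ for the image of $U$ in the component of degree $v(U)$ of the graded domain $\bigoplus_m\{v\leq m\}/\{v<m\}$.

Suppose $U\supseteq P$, and let $Y_U$ be the closure of $\An$ in the projective embedding defined by $U$. Its \emph{boundary} $Y_U\setminus\An$ is the zero locus of the section $1\in U$. The function $-v$ is a valuation on the function field of a subvariety of $\An$, so it has a center $c_U(v)$ on $Y_U$. This is an irreducible closed subset of the boundary. A section $f\in U^m$ vanishes on it if and only if $v(f)<m\,v(U)$. Hence its homogeneous coordinate ring is $\kk[\overline U]$, and
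\begin{equation}\label{eq:center}
\dim c_U(v)=\trdeg\kk[\overline U]-1.
\end{equation}

Let $\Lambda\subset\An$ be an affine subspace of positive dimension, and let $\widetilde\Lambda$ be the normalization of its closure in $Y_U$. Each irreducible component of the boundary of $\widetilde\Lambda$ defines a degree function, namely the order of the pole of $f|_\Lambda$ along it. Let $\RRR(U,\Lambda)$ be the finite set of these functions; up to sign, they are the Rees valuations of $U|_\Lambda$.

\begin{lem}\label{lem:rees}
\begin{enumerate}[\rm (1)]
\item If $v\in\RRR(U,\Lambda)$, then $\dim c_U(v)=\dim\Lambda-1$. Every degree function with $\dim c_U(v)=n-1$ is proportional to an element of $\RRR(U,\An)$.
\item A connected algebraic subgroup of $\Aut(\An)$ that stabilizes $U$ and $\Lambda$ fixes every element of $\RRR(U,\Lambda)$.
\item Let $s\in\mathbb Q$ and $f\in\OOO(\Lambda)$. If $v(f)\leq s\,v(U)$ for all $v\in\RRR(U,\Lambda)$, then the same inequality holds for every degree function that factors through $\OOO(\Lambda)$. If $s=0$, then $f$ is constant.
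\end{enumerate}
\end{lem}

\begin{proof}
(1) Normalization is a finite map, and a valuation centered on a prime divisor of a normal variety is proportional to the order along that divisor.
(2) The action extends to $\widetilde\Lambda$, and a connected group preserves each boundary component.
(3) Write $s=a/b$ with $b>0$, and let $t$ be a local equation of the divisor cut out by the section $1$ on $\widetilde\Lambda$. By normality, the hypothesis means that $t^af^b$ is regular. If $t$ is chosen at the center of a degree function $v$, then $v(t)=-v(U)$, and the inequality follows. For $s=0$, the function $f$ is regular on the projective variety $\widetilde\Lambda$.
\end{proof}

\subsection{A general flag and its stabilizers}\label{sec:flag}
From now on, $G\subset\Aut(\An)$ is a connected solvable algebraic subgroup, generated by pointed families $V_\alpha$ of degree at most $d$, where $d\geq2$. Let $W$ be the span of the spaces $g^*P$ for $g\in G$. It is finite dimensional, and $G$ acts on $Y=Y_W$. We abbreviate $c_W$ to $c$.

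Let $B\subset Y$ be the base locus of the subsystem $P\subset W$. It contains no orbit, because the translates of $P$ span $W$. Moreover,
\begin{equation}\label{eq:B}
v(W)=v(P)\quad\text{if }c(v)\not\subset B.
\end{equation}
The variety $Y_{WP}$ is the closure of $\An$ in $Y\times\PP^n$. We set $\EEE=\RRR(WP,\An)$.

Let $\Aff_n$ be the affine group. By the Lie--Kolchin theorem, $(G\cap\Aff_n)^\circ$ stabilizes a complete flag $\kk=P_0\subset P_1\subset\cdots\subset P_n=P$. We choose new coordinates $x_n,x_{n-1},\ldots,x_1\in P$, in this order. Once $x_n,\ldots,x_{j+1}$ are chosen, we put
\[
\Lambda_j=\{x_{j+1}=\cdots=x_n=0\},\qquad \RRR_j=\RRR(W,\Lambda_j),
\]
and we require the following of $x_j$:
\begin{enumerate}[\rm (i)]
\item $P=P_{j-1}\oplus\langle x_j,\ldots,x_n\rangle_\kk$;
\item $v(x_j)=v(P)$ for all $v\in\RRR_j\cup\EEE$;
\item for each $v\in\EEE$, the class $\bar x_j\in\overline P$ is transcendental over the ring $\kk[\overline W,\bar x_{j+1},\ldots,\bar x_n]$, unless all of $\overline P$ is algebraic over this ring.
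\end{enumerate}
Each condition excludes finitely many proper linear subspaces of $P$, so the choice is possible. We denote the origin of these coordinates by $\Lambda_0$.

Set $G_n=G$, and let $G_{i-1}$ be the identity component of the stabilizer of $\Lambda_{i-1}$ in $G_i$. Let $W_i\subset W$ be the span of the spaces $g^*P$ for $g\in G_i$.

\begin{lem}\label{lem:stab}
\begin{enumerate}[\rm (1)]
\item For $0\leq i\leq n$, the group $G_i$ stabilizes $\langle x_{i+1},\ldots,x_n\rangle_\kk$.
\item The group $G_0$ is diagonal in some coordinates $y_k\in x_k+\langle x_{k+1},\ldots,x_n\rangle_\kk$. In particular, $\dim G_0\leq n$.
\item $\dim G\leq\dim G_0+\sum_{i=1}^n(\dim W_i|_{\Lambda_i}-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We show by descending induction on $i\geq1$ that any $f\in W_i$ vanishing on $\Lambda_{i-1}$ lies in $\langle x_i,\ldots,x_n\rangle_\kk$. Write $f|_{\Lambda_i}=x_ih$. For $v\in\RRR_i$, Lemma~\ref{lem:rees}\,(2) and (ii) give $v(f)\leq v(P)=v(x_i)$. So $h$ is a constant, by Lemma~\ref{lem:rees}\,(3). If $i=n$ we are done. Otherwise $f-hx_i$ lies in $W_{i+1}$ and vanishes on $\Lambda_i$, and the induction hypothesis applies. Taking $f=g^*x_k$ with $g\in G_{i-1}$ and $k\geq i$, we obtain~(1).
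\ps
(2) By (1), $G_0$ lies in $(G\cap\Aff_n)^\circ$ and stabilizes each space $P_k\cap\langle x_k,\ldots,x_n\rangle_\kk$. By (i), this space is a line, spanned by an element $y_k$ of the required form.
\ps
(3) The group $G_i$ acts on the projective space of $W_i|_{\Lambda_i}$, and $G_{i-1}$ is the identity component of the stabilizer of the point $[x_i]$.
\end{proof}

\subsection{The main estimate}
The subgroups $G_i$ are not known to be generated in degree $d$. The next proposition shows that they still obey the expected bounds.

\begin{prop}\label{prop:key}
Let $1\leq j\leq i\leq n$. Every degree function $v$ with $\dim c(v)\geq j-1$ satisfies
\[
v(W_i)\leq d^{\,i-j}\,v(P).
\]
\end{prop}

\begin{proof}
(a) \emph{If $\varepsilon\in\EEE$ and $\dim c(\varepsilon)\geq i-1$, then $\varepsilon(W_i)=\varepsilon(P)$.}

We work in the graded ring of $\varepsilon$. By \eqref{eq:center}, $\kk[\overline W]$ has transcendence degree at least $i$, and $\kk[\overline W,\overline P]\supseteq\kk[\overline{WP}]$ has transcendence degree at least $n$. By (iii), it follows that $\kk[\overline W,\bar x_{i+1},\ldots,\bar x_n]$ has transcendence degree at least $n$. Set $a=\varepsilon(P)$, $b=\varepsilon(W)$, and
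\[
U=W^a+\langle1,x_{i+1},\ldots,x_n\rangle_\kk^{\,b}.
\]
Then $\varepsilon(U)=ab$, and $\overline U$ contains $\bar f^{\,a}$ for all $\bar f\in\overline W$ and $\bar x_k^{\,b}$ for all $k>i$. So $\dim c_U(\varepsilon)=n-1$, by \eqref{eq:center}. The space $U$ contains $P$, and it is $G_i$-stable by Lemma~\ref{lem:stab}\,(1). By Lemma~\ref{lem:rees}\,(1) and~(2), $\varepsilon$ is $G_i$-invariant, and the claim follows.
\ps
(b) Let $B_i$ be the intersection of $B$ with the union of those centers $c(\varepsilon)$, $\varepsilon\in\EEE$, that have dimension at most $i-2$. \emph{If $v'$ is a degree function with $c(v')\not\subset B_i$, then $v'(W_i)=v'(P)$.}

By \eqref{eq:B}, we may assume $c(v')\subset B$. Let $\Gamma$ be the normalization of $Y_{WP}$, and let $\xi$ be the generic point of the center of $v'$ on $\Gamma$. Choose $l\in P$ with $v'(l)=v'(P)$. As $\Gamma\to\PP^n$ is a morphism, all elements of $P/l$ are regular at $\xi$; in particular so is $1/l$.

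Let $f\in W_i$. The only possible polar divisors of $f/l$ through $\xi$ are boundary divisors. Let $\varepsilon\in\EEE$ correspond to a boundary divisor through $\xi$. Then $\varepsilon(l)=\varepsilon(P)$. Also $c(\varepsilon)\supseteq c(v')$, so $\dim c(\varepsilon)\geq i-1$ by the definition of $B_i$. By (a), $\varepsilon(f)\leq\varepsilon(l)$. Thus $f/l$ is regular at $\xi$ by normality, and $v'(f)\leq v'(l)$.
\ps
(c) The set $B_i$ contains no $G$-orbit and has dimension at most $i-2$. By Lemma~\ref{lem:move}, there is a product $V$ of $i-j$ of the families $V_\alpha$ such that $g\,c(v)\not\subset B_i$ for general $g\in V$. The degree function $v\circ g^*$ has center $g\,c(v)$, and $\deg g\leq d^{i-j}$. So (b) yields
\[
v(g^*f)\leq v(g^*P)\leq d^{\,i-j}v(P)
\]
for all $f\in W_i$ and general $g\in V$. The elements $f'\in W$ with $v(f')\leq d^{i-j}v(P)$ form a linear subspace, and $g\mapsto g^*f$ is a morphism to $W$. Hence $g^*f$ lies in this subspace for every $g\in V$. Taking $g=\id$ ends the proof.
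\end{proof}

\section{The dimension bound}\label{sec:dim}
\begin{center}\begin{minipage}{12cm}
\textit{We turn Proposition~\ref{prop:key} into inequalities for initial monomials, and deduce Theorem~\ref{thmB}.}
\end{minipage}\end{center}

\subsection{Initial monomials}
We keep the notation of \S\,\ref{sec:flag}, with $\wt(x_j)=d^{j-1}$, and we set $D=d^{n-1}$. Let $f\neq0$ belong to $\OOO(\Lambda_j)=\kk[x_1,\ldots,x_j]$. Write $f=x_j^eh$ with $h$ not divisible by $x_j$, and define
\[
\ini(f)=x_j^e\,\ini(h|_{\Lambda_{j-1}}),\qquad \|f\|_j=\max_{v\in\RRR_j}\frac{v(f)}{v(W)}.
\]
For $j=0$ we set $\ini(f)=1$ and $\|f\|_0=0$.

The monomial $\ini(f)$ is the lowest monomial of $f$ for a lexicographic order. So $\ini$ is multiplicative, and the dimension of a subspace of $\OOO(\Lambda_j)$ is the number of initial monomials of its non-zero elements. Lemma~\ref{lem:rees}\,(3) gives $\|h|_{\Lambda_{j-1}}\|_{j-1}\leq\|h\|_j$. Finally, Proposition~\ref{prop:key} and condition~(ii) give
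\begin{equation}\label{eq:key}
v(W_i)\leq d^{\,i-j}\,v(x_j)\qquad\text{for }v\in\RRR_j\text{ and }j\leq i\leq n.
\end{equation}

\begin{lem}\label{lem:simplex}
For every non-zero $f\in\OOO(\Lambda_j)$, we have $\wt(\ini f)\leq D\,\|f\|_j$.
\end{lem}

\begin{proof}
Write $f=x_j^eh$ as above. By \eqref{eq:key} with $i=n$, we have $\|h\|_j\leq\|f\|_j-e\,d^{j-n}$. By induction on $j$,
\[
\wt(\ini f)\leq e\,d^{j-1}+D\,\|h\|_j\leq D\,\|f\|_j.\qedhere
\]
\end{proof}

This lemma already gives $\dim W\leq N_n(D)$. To treat all the spaces $W_i$ together, we measure how much it can be improved in the direction of $x_j$. Let $u_j$ be the largest real number $u$ such that
\begin{equation}\label{eq:u}
e\,u+\wt(m)\leq D\,\|f\|_j
\end{equation}
for every non-zero $f\in\OOO(\Lambda_j)$, where $\ini(f)=x_j^em$ and $m$ is a monomial in $x_1,\ldots,x_{j-1}$. By Lemma~\ref{lem:simplex} and the case $f=x_j$, this number exists and satisfies $d^{j-1}\leq u_j\leq D$.

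\begin{lem}\label{lem:trade}
Let $j\leq i\leq n$, and let $x_j^{e'}m'$ be the initial monomial of a non-zero $f'\in W_i|_{\Lambda_j}$, with $m'$ a monomial in $x_1,\ldots,x_{j-1}$. Then
\[
e'u_j+\wt(m')\leq\min(D,\ d^{\,i-j}u_j).
\]
\end{lem}

\begin{proof}
Call the left-hand side $\tau$, and set $a=d^{i-j}$. Since $\|f'\|_j\leq1$, we have $\tau\leq D$.

Now let $f=x_j^eh$ be any non-zero element of $\OOO(\Lambda_j)$, with $\ini(f)=x_j^em$ as in \eqref{eq:u}. By \eqref{eq:key}, $v(f'^{\,e}h^a)\leq a\,v(f)$ for all $v\in\RRR_j$. The initial monomial of $f'^{\,e}h^a$ is $x_j^{ee'}m'^{\,e}m^a$. Applying \eqref{eq:u} to this polynomial, we obtain
\[
e\,\tau+a\wt(m)\leq a\,D\,\|f\|_j.
\]
So \eqref{eq:u} holds with $u=\tau/a$ for every $f$. By the maximality of $u_j$, we conclude that $\tau/a\leq u_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
In Steps (a) to (c) we assume that $G$ is algebraic, so that the preceding results apply.
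\ps
(a) Proposition~\ref{prop:key}, with $v=\deg$, $j=1$ and $i=n$, gives $\deg(W)\leq d^{n-1}$. This is Assertion~(1).
\ps
(b) For $1\leq j\leq i\leq n$, let $c_{ij}$ be the dimension of the kernel of $W_i|_{\Lambda_j}\to W_i|_{\Lambda_{j-1}}$. Then $\dim W_i|_{\Lambda_i}=1+\sum_{j\leq i}c_{ij}$. The initial monomials of this kernel are divisible by $x_j$. So Lemma~\ref{lem:trade} gives $c_{ij}\leq\Phi_{ij}(u_j)$, where
\[
\Phi_{ij}(u)=\sum_{e=1}^{d^{i-j}}N_{j-1}\bigl(\min(D,d^{\,i-j}u)-e\,u\bigr).
\]
An individual $\Phi_{ij}$ need not be largest at $u=d^{j-1}$, but their sum over $i$ is, by Lemma~\ref{lem:count} below. With Lemma~\ref{lem:stab} we obtain
\begin{equation}\label{eq:chain}
\dim G\leq\dim G_0+\sum_{j\leq i}c_{ij}\leq n+\sum_{j\leq i}\Phi_{ij}(u_j)\leq n+\sum_{j\leq i}\Phi_{ij}(d^{j-1}).
\end{equation}
The number $\Phi_{ij}(d^{j-1})$ counts the monomials in $x_1,\ldots,x_j$ that are divisible by $x_j$ and have weight at most $d^{i-1}$. Hence $1+\sum_{j=1}^i\Phi_{ij}(d^{j-1})=N_i(d^{i-1})$. By \eqref{eq:dimJ}, the right-hand side of \eqref{eq:chain} is $\dim\Jonq_{n,d}$. This is Assertion~(2).
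\ps
(c) Suppose that equality holds throughout \eqref{eq:chain}. Then $\dim G_0=n$ and $c_{ij}=\Phi_{ij}(u_j)$, and Lemma~\ref{lem:count} forces $u_j=d^{j-1}$ for all $j$. In particular, $\dim W=N_n(D)$.

By Lemma~\ref{lem:stab}\,(2), $G_0$ is the full diagonal torus in the coordinates $y_k$. So $W$ is spanned by monomials in these coordinates. Give $y_k$ the weight $d^{k-1}$. Since $\ini(y_k)=x_k$, Lemma~\ref{lem:simplex} shows that the monomials in $W$ have weight at most $D$. Comparing dimensions, $W$ is the space of all polynomials in $y_1,\ldots,y_n$ of weight at most $D$.

For $g\in G$ we now have $(g^*y_k)^{d^{n-k}}\in W$, so $g^*y_k$ has weight at most $d^{k-1}$. Thus $G\subset\Jonq_{n,d}$ in the affine coordinates $y_k$. The two groups are connected and have the same dimension, so they are equal. The converse is clear, and Assertion~(3) follows.
\ps
(d) It remains to see that a group $G$ as in Theorem~\ref{thmB} is algebraic. Any finite subcollection of the generating families generates the same group as its product, hence a connected algebraic subgroup by Theorem~\ref{thmA}\,(1). By (b), the dimensions of these subgroups are bounded. One of maximal dimension contains all the others, so it is equal to $G$.\qed

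\begin{rem}
For an algebraic group $G$, solvability was used only to obtain Lemma~\ref{lem:stab}\,(2). Without it, one can take any flag $(P_k)$, and $G_0$ is still a group of triangular matrices. So every algebraic subgroup of $\Aut(\An)$ generated by pointed families of degree at most $d$ has degree at most $d^{n-1}$ and dimension at most $\dim\Jonq_{n,d}+n(n-1)/2$.
\end{rem}

\section{Appendix: a counting inequality}

\begin{lem}\label{lem:count}
Let $d\geq2$ and $1\leq j\leq n$. Set $w=d^{j-1}$ and $\Phi=\sum_{i=j}^n\Phi_{ij}$. Then $\Phi(u)<\Phi(w)$ for $w<u\leq D$.
\end{lem}

\begin{proof}
Set $r=n-j$ and $N=N_{j-1}$, so that $D=d^rw$ and
\[
\Phi(u)=\sum_{k=0}^r\ \sum_{e=1}^{d^k}N\bigl(\min(D,d^ku)-e\,u\bigr).
\]
If $j=1$, then $N(t)$ equals $1$ for $t\geq0$ and $0$ for $t<0$. All terms equal $1$ at $u=w$, while the term $k=r$, $e=d^r$ vanishes for $u>w$. We now assume $j\geq2$.
\ps
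(a) We first treat $u=d^aw$, where $a$ is an integer and $1\leq a\leq r$. For $0\leq b\leq l$, let $S_b(l)$ be the sum of $N(t)$ over the multiples $t$ of $d^bw$ in $[0,d^lw)$. Since $N$ is non-decreasing, $S_a(l)\leq d^{-a}S_0(l)$. The inner sum of index $k$ in $\Phi(d^aw)$ equals $S_a(\min(r,k+a))$. Using $a+1\leq d^a$ and $S_0(0)=1$, we get
\[
\Phi(d^aw)=\sum_{l=a}^{r-1}S_a(l)+(a+1)S_a(r)\leq\frac{a+1}{d^a}\sum_{l=a}^rS_0(l)<\sum_{l=0}^rS_0(l)=\Phi(w).
\]

(b) For an integer $t$, the difference $N(t)-N(t-1)$ counts the monomials of weight exactly $t$. Multiplication by $x_1$ shows that it is non-decreasing in $t$. So the piecewise linear function $\widetilde N$ that interpolates $N$ at the integers is convex, and $\widetilde N\geq N$.

Define $\widetilde\Phi\geq\Phi$ by replacing $N$ with $\widetilde N$. On each interval $[d^aw,d^{a+1}w]$ with $0\leq a<r$, all the arguments of $\widetilde N$ are affine functions of $u$, and they are integers at the endpoints. So $\widetilde\Phi$ is convex on this interval and agrees with $\Phi$ at its endpoints. By (a), $\widetilde\Phi(u)<\Phi(w)$ for $w<u\leq D$.
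\end{proof}

\end{document}
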